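\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\sD{{\mathsf D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Sample path limits of measures]{Sample Path Limits of Measures Carried by Stochastic Flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the initial measures $\nu$ for which almost every realization
of a nondegenerate stochastic flow satisfies the central limit theorem.
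The necessary and sufficient condition is that
$\nu(B(x,r))\log\log\log(1/r)\to0$ in $\nu$-measure. For an arbitrary
$\nu$ we find all the almost sure limit points of the law of the rescaled
trajectories. For measure-preserving flows the only hypothesis is
H\"ormander's condition for the two-point motion.
\end{abstract}
\maketitle

\section{Introduction.}

Suppose that some dye is released in a randomly stirred fluid. An observer
sees one realization of the stirring, and can average only over the
initial positions of the particles. Dolgopyat, Kaloshin and Koralov
\cite[Theorem 3]{DKK} proved that this averaging already produces a
Gaussian profile, for almost every realization of a nondegenerate
measure-preserving stochastic flow. They assume that the initial
distribution $\nu$ has finite $p$-energy for some $p>0$, so that it has
positive dimension. A single particle is clearly not enough. Here we find
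out exactly how much the theorem requires of $\nu$.

The closest later results are the following. Dimitroff and Scheutzow
\cite{DS} allow any nonatomic $\nu$ for transient isotropic Brownian flows,
with convergence in probability. DeWitt and Dolgopyat \cite{DD} deduce the
almost sure theorem for independent conservative diffeomorphisms from
properties of the two-point motion. Their initial measure is the volume,
and their exceptional set is common to all observables, a refinement that
we do not pursue. Positivity of the Lyapunov exponent, one of the
hypotheses of \cite{DKK}, follows from the others by a theorem of Baxendale
\cite{Ba}. Liu, Liu and Zhang \cite{LLZ} give quantitative versions, under
bracket conditions on the unit tangent bundle.

We assume H\"ormander's condition for the two-point motion, and that the
flow either preserves volume or has a positive exponent. No condition on
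the unit tangent bundle is needed. We obtain:
\begin{itemize}
\item A necessary and sufficient condition on $\nu$ for the Central Limit
Theorem to hold almost surely. It is the same for all such flows.
\item The functional Central Limit Theorem under that condition.
\item For every $\nu$, the almost sure set of limit points, described in
terms of relative entropy.
\end{itemize}

The condition involves three logarithms, for the following reason. Two
particles at distance $r$ move together for a time $t$ of order
$\log(1/r)$. If $\nu$ consists of $k$ equal lumps at scale $r$, then at
time $t$ it resembles $k$ independent Brownian particles. Their empirical
law is far from Gaussian with probability about $e^{-ck}$. Up to time $t$
there are about $\log t$ nearly independent time scales, so such a
deviation occurs unless $k$ is much larger than
$\log\log t\approx\log\log\log(1/r)$. This balance between a large
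deviation and the number of trials is familiar from the laws of Strassen
\cite{St} and of Erd\H os and R\'enyi \cite{ER}.

Section \ref{Results} contains the statements. In Section \ref{Mixing} we
prove mixing of the two-point motion, and in Section \ref{Many} we compare
many particles with independent Brownian motions. The two halves of the
main theorems are proved in Sections \ref{Upper} and \ref{Lower}. Examples
are constructed in Section \ref{Examples}.

\section{Limit theorems and the case of periodic flows.}\label{Results}

\subsection{Assumptions on the flow.}

Let $M$ be a closed connected $C^\infty$ Riemannian manifold of positive
dimension, with normalized volume $\mu$ and open balls $B(x,r)$. Let
$x_t=\phi_t(x)$ be the flow of diffeomorphisms defined by
\begin{equation}\label{SF}
dx_t=\sum_{k=1}^d X_k(x_t)\circ d\theta_k(t)+X_0(x_t)\,dt,
\end{equation}
where the $X_k$ are $C^\infty$ vector fields and $\theta$ is a standard
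Brownian motion in $\R^d$. We keep the labels of \cite{DKK} for three
conditions.

\smallskip
(A) The maps $\phi_t$ preserve $\mu$ almost surely.

(C$_2$) The Lie algebra generated by the fields $(X_k(x),X_k(y))$,
$1\le k\le d$, spans $T_xM\times T_yM$ whenever $x\ne y$.

(E) The largest Lyapunov exponent is positive.
\smallskip

Condition (C$_2$) implies H\"ormander's condition for $X_1,\dots,X_d$ on
$M$. So the one-point motion has a unique stationary measure $m$, with a
smooth positive density. The exponents are taken with respect to $m$.
\emph{Throughout the paper we assume {\rm(C$_2$)} and at least one of
{\rm(A)} and {\rm(E)}.}

\subsection{Limit theorems for measures.}

Consider an $\R^q$-valued additive functional with $C^\infty$ coefficients,
\[
dA_t(x)=\sum_{k=1}^d\alpha_k(x_t)\circ d\theta_k(t)+\alpha_0(x_t)\,dt,
\qquad A_0=0,
\]
and remove the motion common to all particles by setting
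\[
A^*_t(x)=A_t(x)-\int A_t\,d\mu .
\]
Under (A) the subtracted term is
$\sum_{k\ge1}\mu(\alpha_k)\theta_k(t)+\mu(\alpha_0)t$. Thus $A^*=A$ in the
setting of \cite[Theorem 3]{DKK}, where these means vanish.

The asymptotic covariance matrix $\sD$ of $A^*$ is given by (\ref{defD})
below. We shall see that $v\cdot A_t^*(x)$ is uniformly bounded if
$v\cdot\sD v=0$. We discard such directions and \emph{assume that $\sD$ is
positive definite.} Let $\Omega$ be the space of continuous paths
$w:[0,1]\to\R^q$ with $w(0)=0$, with the supremum norm. Let $W$ be the law
on $\Omega$ of Brownian motion with covariance $\sD$.

Given a Borel probability measure $\nu$ on $M$, let $\cM_t$ and $\cQ_t$ be
its images under the random maps
\[
x\mapsto \frac{A^*_t(x)}{\sqrt t}\in\R^q
\qquad\text{and}\qquad
x\mapsto\Big(\frac{A^*_{st}(x)}{\sqrt t}\Big)_{0\le s\le1}\in\Omega .
\]
Convergence of measures always means weak convergence. Put
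$\ell(r)=\log\log\log(1/r)$ for $r\le\exp(-e^e)$, and $\ell(r)=1$ for
larger $r$.

\begin{theorem}\label{Main}
Consider the condition
\begin{equation}\label{crit}
\lim_{r\to0}\nu\{x:\ \ell(r)\,\nu(B(x,r))>\eps\}=0
\quad\text{for every }\eps>0 .
\end{equation}

{\rm(a)} If (\ref{crit}) holds, then almost surely $\cQ_t\to W$ as
$t\to\infty$. In particular $\cM_t\to N(0,\sD)$ almost surely.

{\rm(b)} If (\ref{crit}) fails, then almost surely $\cM_t$ has no limit.
\end{theorem}

The next theorem says what happens for a general $\nu$. Let $\cA$ be the
set of atoms of $\nu$, and let $\nu_0$ be its nonatomic part. Put
\[
h_r(x)=\ell(r)\,\nu_0(B(x,r)),\qquad \pi_r=(h_r)_*\nu_0 .
\]
We regard $\pi_r$ as a measure on the compact interval $[0,\infty]$, and
denote by $\Pi$ the set of limit points of $\pi_r$ as $r\to0$. For a
probability measure $R$ on $\Omega$ let
$H(R)=\int\log(dR/dW)\,dR$, with $H(R)=\infty$ unless $R\ll W$. For a
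finite measure $\pi$ on $[0,\infty]$ let $\cK(\pi)$ be the set of mixtures
$\int R_c\,\pi(dc)$, where $(R_c)$ is a measurable family of probability
measures on $\Omega$ such that
\begin{equation}\label{cost}
R_0=W,\qquad \int_{(0,\infty)}\frac{H(R_c)}{c}\,\pi(dc)\le1 .
\end{equation}
There is no restriction on $R_\infty$.

\begin{theorem}\label{LimitSet}
For every $\nu$, almost surely the set of limit points of $\cQ_t$ as
$t\to\infty$ is
\begin{equation}\label{limset}
\Big\{\sum_{a\in\cA}\nu\{a\}\,\delta_{w_a}+Q^0:\quad
w_a\in\Omega,\quad Q^0\in\bigcup_{\pi\in\Pi}\cK(\pi)\Big\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{Balls}
For every $c\in[0,\infty]$ there is a nonatomic $\nu$ for which the set of
limit points of $\cQ_t$ is almost surely $\{R:H(R)\le c\}$.
\end{corollary}

In terms of energies, the kernel $r^{-p}$ of \cite{DKK} can be replaced by
$\ell(r)$, and by nothing of smaller order.

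\begin{corollary}\label{Energy}
If $\iint\ell(\dist(x,y))\,d\nu(x)d\nu(y)<\infty$, where $\ell(0)=\infty$,
then $\cQ_t\to W$ almost surely. If $f:(0,\infty)\to[0,\infty)$ is
nonincreasing and $f(r)=o(\ell(r))$ as $r\to0$, then there is a nonatomic
$\nu$ with $\iint f(\dist(x,y))\,d\nu(x)d\nu(y)<\infty$ for which, almost
surely, every probability measure on $\Omega$ is a limit point of $\cQ_t$.
\end{corollary}

\subsection{Periodic flows.}

Let the $X_k$ be $\Z^N$-periodic fields on $\R^N$ whose flow on the torus
satisfies our assumptions. The displacement $x_t-x$ is the additive
functional with $\alpha_k=X_k$. Its matrix $\sD$ is always positive
definite, by Remark \ref{Nondeg} below. Let $C_t$ be the mean displacement
of the unit cube. Since $x/\sqrt t\to0$, Theorem \ref{Main} gives the
following.

\medskip
{\bf Theorem 1$'$.} {\it Let $\nu$ be a probability measure on $\R^N$. The
law of $(x_t-C_t)/\sqrt t$ under $\nu$ converges almost surely to
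$N(0,\sD)$ if the projection of $\nu$ to the torus satisfies (\ref{crit}).
Otherwise it almost surely has no limit.}

\section{Mixing of the two-point motion.}\label{Mixing}

Below, $C$ denotes constants that may change from line to line. The
following theorem extends \cite[Theorem 4]{DKK} to our hypotheses.

\begin{theorem}\label{Mix}
There are $p,\gamma,C>0$ and a symmetric probability measure $m_2$ on
$M\times M$, with full support and marginals $m$, such that for $x\ne y$,
$t\ge0$ and Borel $f$ with $|f|\le1$,
\begin{align}
\E\dist(x_t,y_t)^{-p}&\le C\big(1+e^{-\gamma t}\dist(x,y)^{-p}\big),
\label{drift}\\
|\E f(x_t,y_t)-m_2(f)|&\le Ce^{-\gamma t}\dist(x,y)^{-p}.\label{mix}
\end{align}
\end{theorem}

We first show that every tangent vector is expanded on average. As in
\cite{Fu, FK, Le, Ba, El}, a failure of expansion produces an invariant
structure. We exclude all such structures by using (C$_2$).

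\subsection{Invariant structures.}

Let $\Gamma$ be the group generated by the maps $\exp(sX_k)$, $s\in\R$,
$1\le k\le d$. The complement of the diagonal in $M\times M$ is connected.
By Chow's theorem \cite{Mo}, $\Gamma$ is therefore transitive on pairs of
distinct points.

Fix $x\in M$. The fields $g_*X_k$, $g\in\Gamma$, $k\ge1$, span $T_xM$,
since their span contains the brackets of the $X_k$. Choose
$Z_1,\dots,Z_n$ among them that form a basis at $x$, and put
\begin{equation}\label{chart}
g^\tau=\exp(\tau_1Z_1)\circ\dots\circ\exp(\tau_nZ_n)\in\Gamma .
\end{equation}
For all $x'$ near $x$, the map $\tau\mapsto g^\tau x'$ is a diffeomorphism
from a small ball onto a neighborhood of $x$. In particular, a
$\Gamma$-invariant field of tangent subspaces is a smooth subbundle.

\begin{lemma}\label{Section}
Let $\sigma_x$ be either a subspace of $T_xM$ or a probability measure on
its projective space, depending measurably on $x$. Suppose that for each
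$t>0$, almost surely, $(D_x\phi_t)_*\sigma_x=\sigma_{\phi_tx}$ for almost
every $x$. Then $\sigma$ agrees almost everywhere with a continuous
$\Gamma$-invariant field.
\end{lemma}

\begin{proof}
The $C^1$ diffeomorphisms that preserve $\sigma$ almost everywhere form a
group. It is closed: by Lusin's theorem, $g_j\to g$ in $C^1$ implies
$\sigma\circ g_j\to\sigma\circ g$ in measure. By the Cameron--Martin
theorem the group almost surely contains the time $t$ map of (\ref{SF})
with $\theta_k(u)$ replaced by $\theta_k(u)+su/t$. This map has the law of
the time one map for the fields $\sqrt tX_1,\dots,\sqrt tX_d$ and the drift
$sX_k+tX_0$. Stochastic flows depend smoothly on parameters \cite{Ku}, so
it converges in probability to $\exp(sX_k)$ in $C^1$ as $t\to0$. Hence the
group contains $\Gamma$.

By Fubini's theorem there is $x'$ near $x$ such that
$\sigma_{g^\tau x'}=(D_{x'}g^\tau)_*\sigma_{x'}$ for almost every $\tau$.
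The right side defines a continuous version of $\sigma$ near $x$. These
versions agree on overlaps, and the resulting field is invariant by
continuity.
\end{proof}

The same limiting argument shows that $\Gamma$ preserves $\mu$ under (A).

\begin{lemma}\label{Flag}
Let $\tilde M$ be a connected finite cover of $M$, and let $\tilde\Gamma$
be generated by the flows of the lifts of $X_1,\dots,X_d$. Let $V\ne0$ be a
smooth $\tilde\Gamma$-invariant subbundle of $T\tilde M$.

{\rm(a)} There are subbundles
$0=V^0\subset V=V^1\subset\dots\subset V^s=T\tilde M$ such that every
smooth diffeomorphism $g$ preserving $V$ preserves each $V^j$, and
\[
\|D_xg|_{V^j/V^{j-1}}\|\le C\|D_xg|_V\|^j .
\]

{\rm(b)} Under {\rm(A)}, the distortion $\|D_xg|_V\|\,\|(D_xg|_V)^{-1}\|$
is unbounded over $g\in\tilde\Gamma$ and $x\in\tilde M$.
\end{lemma}

\begin{proof}
Put $V^{j+1}=V^j+[V,V^j]$. These spaces are invariant under the transitive
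group $\tilde\Gamma$, so they form subbundles. They stabilize at an
involutive subbundle $V^s$. Suppose that $V^s\ne T\tilde M$, and take a
small chart of its foliation. The pairs of points lying in a common plaque
form a submanifold of positive codimension, which is not contained in the
diagonal. The two-point fields are tangent to it, and so are their
brackets. This contradicts (C$_2$). Iterated brackets define surjective
bundle maps $V^{\otimes j}\to V^j/V^{j-1}$ that commute with $Dg$. By
compactness this gives (a).

Suppose that the distortion is bounded. Apply (a) to $g^{-1}$ and take
determinants. Since $g$ preserves volume, we get
$1\le C\|(D_xg|_V)^{-1}\|^b$, where $b=\sum_j j\dim(V^j/V^{j-1})$. Hence
$\|D_xg|_V\|$ is uniformly bounded, and $\tilde\Gamma$ is uniformly
Lipschitz for the Carnot--Carath\'eodory distance of $V$. This distance
induces the topology of $\tilde M$, since $V$ is bracket generating
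\cite{Mo}. So $\tilde\Gamma$ is equicontinuous, and therefore so is
$\Gamma$. This contradicts transitivity on pairs.
\end{proof}

\subsection{Expansion and the proof of Theorem \ref{Mix}.}

We use Ledrappier's theorem (\cite{Le}, see also \cite[Chapter 7]{Vi}) in
the following form. Consider an invertible matrix cocycle over a probability
preserving map, with the logarithms of its norm and of the norm of its
inverse integrable. Suppose that all its exponents are equal. If an
invariant measure of the projective extension projects to the base measure,
then almost everywhere the cocycle maps its conditional measure at a point
to its conditional measure at the image point.

\begin{lemma}\label{Expand}
There is $T>0$ such that $\E\log|D\phi_Tv|\ge1$ for all unit vectors $v$.
\end{lemma}

\begin{proof}
Let $v_t$ be the direction of $D\phi_tv$. By It\^o's formula,
$\log|D\phi_tv|$ is the sum of $\int_0^tf(v_s)ds$, with $f$ continuous, and
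a martingale whose bracket is at most $Ct$. Suppose that the lemma is
false. The Krylov--Bogolyubov argument and ergodic decomposition give an
ergodic stationary measure $\sigma$ on the projective bundle with
$\sigma(f)\le0$. Write $\sigma=m(dx)\sigma_x$, and let $V_x$ be the span of
the support of $\sigma_x$.

Stationarity gives $D\phi_tV_x\subset V_{\phi_tx}$ almost everywhere.
Equality holds because the two dimensions have the same law. By Lemma
\ref{Section}, $V$ is a smooth subbundle after a change on a null set, and
it is preserved by $\Gamma$ and almost surely by $\phi_t$. By the ergodic
theorem $V_x$ is almost surely spanned by vectors that grow at the rate
$\sigma(f)$. So the exponents on $V$ are nonpositive. By Lemma
\ref{Flag}(a) the same holds on every $V^j/V^{j-1}$. The largest exponent
of a block triangular cocycle is attained on a diagonal block \cite{FK}.
Thus all the exponents of the flow are nonpositive, which contradicts (E).

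Now assume (A). The exponents have sum zero, so they all vanish. By
Ledrappier's theorem, applied to $\P\times\sigma$ for each $t$, and by
Lemma \ref{Section}, we may take $\sigma_x$ continuous and
$\Gamma$-invariant. Among the subspaces $U\subset T_xM$ of positive
$\sigma_x$-measure take those of least dimension, and among them those of
greatest measure. There are finitely many, since any two meet in a null
set. By (\ref{chart}) the pairs $(x,U)$ form a finite cover of $M$. Let
$\tilde M$ be a component of it. The spaces $U$ form an invariant subbundle
of $T\tilde M$. The normalized restrictions of $\sigma_x$ to them form a
continuous invariant family of measures that vanish on proper subspaces.

By Lemma \ref{Flag}(b), some sequence of maps $Dg|_U/\|Dg|_U\|$ converges
to a singular nonzero map between two fibers. Its kernel is a null set, so
it sends the measure on the first fiber to the measure on the second. The
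latter is then carried by a proper subspace, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mix}]
The remaining argument is standard, compare \cite{BS, BBP, BCG}. Let $L$ be
the supremum over $t\le T$ of the Lipschitz constants of $\phi_t$ and
$\phi_t^{-1}$. It has moments of all orders \cite{Ku}. The variable
$\xi=\log(\dist(x_T,y_T)/\dist(x,y))$ satisfies $|\xi|\le\log L$. By Lemma
\ref{Expand} and dominated convergence, $\E\xi\ge1/2$ whenever $\dist(x,y)$
is less than some $r_0$. For such pairs and small $p$,
\[
\E e^{-p\xi}\le1-p/2+p^2\,\E(L\log^2L)\le1-p/4 .
\]
Let $P_t$ be the two-point semigroup and $F=\dist^{-p}$. We have shown that
$P_TF\le(1-p/4)F+C$. Also $P_tF\le CF$ for $t\le T$, and (\ref{drift})
follows.

Off the diagonal $P_t$ has a continuous density by H\"ormander's theorem,
and it charges every nonempty open set by the support theorem \cite{IW}.
Choose open sets $U_0,U_1$ such that the density of $P_{T/2}$ is bounded
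away from zero on $U_0\times U_1$. The function $P_{T/2}(\cdot,U_0)$ is
positive and lower semicontinuous, so it is bounded away from zero on each
compact set $\{F\le b\}$. Hence $P_T$ satisfies Doeblin's minorization on
these sets. Harris' theorem \cite{HM} now gives a unique invariant measure
$m_2$ off the diagonal, and (\ref{mix}) for multiples of $T$. The bound
$P_tF\le CF$ extends this to all $t$. Symmetry follows from uniqueness, and
full support from the support theorem. The marginals are stationary, so
they equal $m$.
\end{proof}

\section{The motion of many points.}\label{Many}

\subsection{Martingale approximation.}

Let $\hat\alpha=\alpha_0+\frac12\sum_{k\ge1}X_k\alpha_k$ be the It\^o drift
of $A$. Taking $y$ far from $x$ in (\ref{mix}), we see that the one-point
motion mixes exponentially, uniformly in $x$. So
$u(x)=\int_0^\infty(\E\hat\alpha(x_t)-m(\hat\alpha))\,dt$ is continuous. It
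solves $(\frac12\sum_{k\ge1}X_k^2+X_0)u=m(\hat\alpha)-\hat\alpha$ in
distributions, and is smooth by H\"ormander's theorem. Put
$\beta_k=\alpha_k+X_ku$. By It\^o's formula,
\[
A_t(x)-m(\hat\alpha)t+u(x_t)-u(x)
=\sum_{k=1}^d\int_0^t\beta_k(x_s)\,d\theta_k(s).
\]
Therefore $|A^*_t(x)-Y_t(x)|\le4\|u\|_\infty$, where
\[
Y_t(x)=\sum_{k=1}^d\int_0^t\Big(\beta_k(x_s)-\int\beta_k(z_s)\,d\mu(z)\Big)
d\theta_k(s).
\]
Let $\omega_t(x)=(Y_{st}(x)/\sqrt t)_{0\le s\le1}\in\Omega$. From now on we
take $\cQ_t=(\omega_t)_*\nu$. This affects neither convergence nor limit
points. Define
\begin{equation}\label{defD}
\sD=\frac12\sum_{k=1}^d\int(\beta_k(x)-\beta_k(y))
(\beta_k(x)-\beta_k(y))^{\top}dm_2(x,y).
\end{equation}

\begin{remark}\label{Nondeg}
If $v\cdot\sD v=0$, then each $v\cdot\beta_k$ is constant, since $m_2$ has
full support. So $v\cdot Y=0$ and $v\cdot A^*$ is bounded. For the
displacement in a periodic flow we have $v\cdot\beta_k=X_kf$ with
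$f(x)=v\cdot(x+u(x))$. The two-point fields then annihilate $f(x)-f(y)$.
By (C$_2$) the function $f$ is constant, and so $v=0$.
\end{remark}

\begin{lemma}\label{Brackets}
For $t\ge1$ and $x\ne y$,
\begin{align}
\E\sup_{s\le t}\|\langle Y(x),Y(x)\rangle_s-s\sD\|&\le Ct^{3/4},
\label{br1}\\
\E\sup_{s\le t}\|\langle Y(x),Y(y)\rangle_s\|
&\le C\big(t^{3/4}+|\log\dist(x,y)|\big),\label{br2}\\
\E\sup_{s\le t}|Y_s(x)-Y_s(y)|&\le Ce^{Ct}\dist(x,y).\label{stick}
\end{align}
\end{lemma}

\begin{proof}
Let $|f|\le1$, $m_2(f)=0$ and $s_0=(p/\gamma)|\log\dist(x,y)|$. By the
Markov property, (\ref{mix}) and (\ref{drift}),
\[
|\E f(x_s,y_s)f(x_{s'},y_{s'})|\le Ce^{-\gamma(s'-s)},
\qquad s_0\le s\le s' .
\]
So for $s_0\le s\le t$ the integral of $f$ over $[s_0,s]$ has $L^2$ norm at
most $C\sqrt t$. Use this at the points of a grid with spacing $t^{3/4}$,
and the bound $|f|\le1$ between them. We get
\[
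\E\sup_{s\le t}\Big|\int_0^sf(x_{s'},y_{s'})\,ds'\Big|\le s_0+Ct^{3/4}.
\]
The same holds, with $s_0=0$, for functions of one point with $m(f)=0$.

Put $\Lambda(x,y)=\sum_k\beta_k(x)\beta_k(y)^\top$. The derivative of
$\langle Y(x),Y(y)\rangle_s$ is
\[
\iint\big[\Lambda(x_s,y_s)-\Lambda(x_s,z'_s)-\Lambda(z_s,y_s)
+\Lambda(z_s,z'_s)\big]\,d\mu(z)d\mu(z').
\]
Apply the preceding bound to each term minus its equilibrium mean, noting
that $\sup_x\int|\log\dist(x,z)|\,d\mu(z)<\infty$. For $x\ne y$ the four
means cancel. For $x=y$ they add up to
$\int\Lambda(x,x)\,dm-m_2(\Lambda)=\sD$. This proves (\ref{br1}) and
(\ref{br2}).

The flow has independent increments and $\E L^2<\infty$, so
$\E\dist(x_s,y_s)^2\le Ce^{Cs}\dist(x,y)^2$. Now (\ref{stick}) follows from
Doob's inequality.
\end{proof}

\subsection{Comparison with independent Brownian motions.}

Brackets were used in \cite{DS} to prove the asymptotic independence of two
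points. Since they involve only pairs, they control any number of points,
and no hypothesis on the multipoint motion is needed. We require an error
bound that is explicit in that number. Its proof uses the classical device
of completing a conditional variance by an independent Gaussian term, see
\cite{Bo}.

\begin{lemma}\label{Mart}
Let $Z$ be a continuous $\R^n$-valued martingale on $[0,1]$ with $Z_0=0$,
and let $Z^\Sigma$ be a Brownian motion with covariance $\Sigma$. Suppose
that $d\langle Z^i\rangle_s/ds\le C_0$ and $\Sigma_{ii}\le C_0$ for all
$i$, and that in the operator norm
$\E\sup_s\|\langle Z\rangle_s-s\Sigma\|\le\eta$. If $|\Phi|\le1$ and $\Phi$
is $1$-Lipschitz for the supremum norm, then
\[
|\E\Phi(Z)-\E\Phi(Z^\Sigma)|\le C\sqrt n\,\eta^{1/20},
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We may assume that $0<\eta\le1$. Put $\delta=\sqrt\eta$ and
$J=\lceil\eta^{-1/5}\rceil$. Let $Z'$ follow $Z$ until
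$\|\langle Z\rangle_s-s\Sigma\|$ reaches $\delta$, and then continue with
the increments of an independent copy of $Z^\Sigma$. Then
$\P(Z'\ne Z)\le\delta$ and $\|\langle Z'\rangle_s-s\Sigma\|\le\delta$.

Let $\Delta_j$ denote the increment over $[(j-1)/J,j/J]$. The matrices
\[
U_j=\Sigma/J+2\delta I-\Delta_j\langle Z'\rangle
\]
satisfy $0\le U_j\le4\delta I$. Take standard Gaussian vectors $\zeta_j$,
independent of each other and of everything else, and put
$\xi_j=\Delta_jZ'+U_j^{1/2}\zeta_j$. For each $v\in\R^n$ the process
$\exp(iv\cdot Z'+\frac12v\cdot\langle Z'\rangle v)$ is a bounded
martingale. Integrating first over $\zeta_j$, we find that the conditional
expectation of $e^{iv\cdot\xi_j}$ given the past is
$\exp(-\frac12v\cdot(\Sigma/J+2\delta I)v)$. So the sequence $(\xi_j)$ has
the same law as $(\Delta_jZ^\Sigma+\sqrt{2\delta}\,\zeta_j)$.

Form the polygonal paths with these two sequences of increments. Removing
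the $\zeta_j$ terms changes each by at most $2J\sqrt{n\delta}$ in expected
norm. What remains are the polygonal interpolations of $Z'$ and $Z^\Sigma$.
By Burkholder's inequality for fourth moments on each interval, they are
within $C\sqrt n\,J^{-1/4}$ of $Z'$ and $Z^\Sigma$ in expected norm. The
total error is at most $C\sqrt n(\delta+J\sqrt\delta+J^{-1/4})$, which
gives the claim.
\end{proof}

We give $\Omega^k$ the norm $\max_i\|w_i\|$.

\begin{proposition}\label{Indep}
Let $x^1,\dots,x^k$ be at mutual distances at least $\rho\in(0,1)$. Let
$\Phi:\Omega^k\to\R$ have supremum norm and Lipschitz constant at most $b$.
Then for $t\ge1$
\[
\big|\E\Phi(\omega_t(x^1),\dots,\omega_t(x^k))-W^{\otimes k}(\Phi)\big|
\le Cbk\Big(t^{-1/4}+\frac{|\log\rho|}t\Big)^{1/20},
\]
where $C$ depends only on the flow and the functional.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Mart} with $n=kq$ and $\Sigma$ block diagonal with blocks
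$\sD$. By (\ref{br1}) and (\ref{br2}) we can take
$\eta=Ck^2(t^{-1/4}+|\log\rho|/t)$.
\end{proof}

\begin{remark}
The cases $k=1,2$ and dominated convergence show that $\cQ_t\to W$ in
probability for every nonatomic $\nu$, in agreement with \cite{DS}.
\end{remark}

\subsection{Sampling the initial measure.}\label{Sample}

Given a large number $\ell$, let $K=\lceil\ell^6\rceil$. A \emph{sample} is
a set of $K$ points with law $\nu_0/\nu_0(M)$, independent of each other
and of $\theta$. Let $\tilde\nu$ give mass $\nu_0(M)/K$ to each of them. If
$\nu_0=0$ the sample is empty. By Hoeffding's inequality,
\begin{equation}\label{H1}
\P\{|\tilde\nu(f)-\nu_0(f)|>\ell^{-2}\}\le2e^{-\ell^2/2}
\end{equation}
for every $f$ with $|f|\le1$, which may depend on $\theta$. Conditioning on
one point at a time, we also get for each $\rho>0$ that
\begin{equation}\label{H2}
|\tilde\nu(B(z,\rho))-\nu_0(B(z,\rho))|\le2\ell^{-2}
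\quad\text{for all sample points }z,
\end{equation}
except with probability at most $2Ke^{-\ell^2/2}$.

\section{The entropy bound and the CLT for measures.}\label{Upper}

For $0<b\le1$ let $S_bw(s)=w(bs)/\sqrt b$. Then $\cQ_{bt}=(S_b)_*\cQ_t$,
and $(b,w)\mapsto S_bw$ is continuous. So if $\cQ_t\to Q$ along a sequence
and $b\to1$, then $\cQ_{bt}\to Q$. Put
\[
t_j=\exp(j/\log j),\qquad r_j=\exp(-\sqrt{t_j}),\qquad j\ge3 .
\]
Since $t_{j+1}/t_j\to1$, every limit point of $\cQ_t$ is a limit point of
$\cQ_{t_j}$, and convergence of $\cQ_{t_j}$ implies convergence of $\cQ_t$.
Note that $\ell(r_j)\sim\log j$.

Let $\hat\cQ_j$ be the image of $\nu_0$ in $[0,\infty]\times\Omega$ under
$x\mapsto(h_{r_j}(x),\omega_{t_j}(x))$. For $c\ge0$ and $v\in\R$ put
\[
\psi(c,v)=\int_0^ve^{cs}\,ds,\qquad\text{so that}\qquad
e^{cv}=1+c\,\psi(c,v).
\]
The function $\psi$ is nondecreasing in $c$, for either sign of $v$. If
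$G(c,w)$ is bounded and vanishes for large $c$, we write $\psi_G$ for the
bounded function $\psi(c,G(c,w))$. Both are taken to be zero at $c=\infty$.

\begin{lemma}\label{Dual}
Let $G(c,w)$ be bounded and Lipschitz, and vanish for large $c$. Then
almost surely
\[
\limsup_{j\to\infty}\big[\hat\cQ_j(G)-(\pi_{r_j}\times W)(\psi_G)\big]\le1 .
\]
\end{lemma}

\begin{proof}
Constants may depend on $G$. Write $t=t_j$, $r=r_j$, $\ell=\ell(r)$,
$h=h_r$, and
\[
f(x)=G(h(x),\omega_t(x)),\qquad g(x)=\int\psi_G(h(x),w)\,dW(w).
\]
We have to bound $\nu_0(f)-\nu_0(g)$. Fix a sample that satisfies
(\ref{H2}) with $\rho=r$ and has $\tilde\nu(g)\le\nu_0(g)+C\ell^{-2}$.

Join two sample points if their distance is less than $r/K$. The connected
components $E_1,\dots,E_k$ have diameters less than $r$ and mutual
distances at least $r/K$. Let $p_i=\tilde\nu(E_i)$, and let $\nu_i$ be the
uniform probability on $E_i$. By (\ref{H2}),
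\begin{equation}\label{light}
\ell p_i\le h(x)+2/\ell\qquad\text{for }x\in E_i .
\end{equation}
Jensen's inequality and Proposition \ref{Indep} give
\begin{align*}
\E e^{\ell\tilde\nu(f)}
&\le\int\E\exp\Big(\sum_i\ell p_if(x^i)\Big)\prod_id\nu_i(x^i)\\
&\le\prod_i\iint e^{\ell p_iG(h(x),w)}\,dW(w)\,d\nu_i(x)
+e^{C\ell}t^{-1/80}.
\end{align*}
By (\ref{light}) and the monotonicity of $\psi$, the $i$-th factor is at
most $1+\ell p_i(\nu_i(g)+C/\ell)$. So the product is at most
$Ce^{\ell\tilde\nu(g)}\le Ce^{\ell\nu_0(g)}$. The last term is negligible
in comparison, since $e^\ell=\frac12\log t$ and $g$ is bounded.

Apply Markov's inequality, average over the sample, and use (\ref{H1}) for
$f$. For $\eps>0$ and large $j$ we obtain
\[
\P\{\nu_0(f)-\nu_0(g)>1+2\eps\}\le Ce^{-(1+\eps)\ell}+CKe^{-\ell^2/2}.
\]
This is summable in $j$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(a)]
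Condition (\ref{crit}) means that $\nu=\nu_0$ and $\pi_r\to\delta_0$. Let
$F$ be bounded and Lipschitz on $\Omega$, and let $\lambda\in\Z$. Lemma
\ref{Dual} with $G=\lambda(1-c)^+F(w)$ gives
\[
\limsup_j\lambda\big(\cQ_{t_j}(F)-W(F)\big)\le1 .
\]
Since $\lambda$ is arbitrary, $\cQ_{t_j}(F)\to W(F)$ almost surely.
Countably many such $F$ determine weak convergence.
\end{proof}

\begin{proof}[Proof that all limit points belong to (\ref{limset})]
Take rational polynomials in countably many bounded Lipschitz functions
that generate the Borel sets of $[0,\infty)\times\Omega$. Truncate them at
integer levels, and multiply them by the cutoffs $\min(1,(N-c)^+)$,
$N=1,2,\dots$. We work on the event that Lemma \ref{Dual} holds for this
countable family.

Let $\cQ_{t_j}\to Q$ along a subsequence. The measures
$(\omega_{t_j})_*\nu_0$ and $\nu\{a\}\delta_{\omega_{t_j}(a)}$ are
dominated by $\cQ_{t_j}$, so they are tight. Along a further subsequence
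$\omega_{t_j}(a)\to w_a$ for all $a\in\cA$, and
$\hat\cQ_j\to\hat Q=\pi(dc)R_c(dw)$ with $\pi\in\Pi$. Then
$Q=\sum\nu\{a\}\delta_{w_a}+\int R_c\,\pi(dc)$, and it remains to check
(\ref{cost}). We have
\[
\hat Q(G)-(\pi\times W)(\psi_G)\le1
\]
for $G$ in our family. By bounded approximation almost everywhere for
$\hat Q+\pi\times W$, this holds for all bounded Borel $G$ that vanish for
large $c$.

The choice $G=\lambda1_{\{c=0\}}F(w)$, with $\lambda$ arbitrary, shows that
$R_0=W$ if $\pi\{0\}>0$. Large multiples of indicators of null sets show
that $\hat Q$ has a density $f$ with respect to $\pi\times W$ on
$(0,\infty)\times\Omega$. Finally, let $v_N$ be $\log f$ truncated to
$[-N,N]$, and take $G=c^{-1}1_{[1/N,N]}(c)\,v_N$. Then
\[
\int_{[1/N,N]}\int\big(fv_N-e^{v_N}+1\big)\,dW\,\frac{\pi(dc)}c\le1 .
\]
The integrand is nonnegative and increases to $f\log f-f+1$. Monotone
convergence gives (\ref{cost}).
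\end{proof}

\section{Construction of the limit points.}\label{Lower}

Fix a finite set $\cF$ of $1$-Lipschitz functions on $\Omega$ bounded by
$1$. For a signed measure $Q$ put $|Q|_\cF=\max_{F\in\cF}|Q(F)|$.

\subsection{Independent particles.}

The next lemma is a weighted form of the lower bound in Sanov's theorem,
proved by the usual change of measure. Recall that $W$ has full support.

\begin{lemma}\label{Sanov}
For a sequence of values $\ell\to\infty$ let $(p_i)$ be finite families of
positive weights with
\[
\sum p_i\le1,\qquad\max p_i\to0,\qquad\sum p_i\delta_{\ell p_i}\to\pi .
\]
Let $Q^0\in\cK(\pi)$ and $\eps>0$, and let the $w_i$ be independent with
law $W$. Then there is $\kappa>0$ such that for large $\ell$
\[
\P\Big\{\Big|\sum p_i\delta_{w_i}-Q^0\Big|_\cF<\eps\Big\}
\ge e^{-(1-\kappa)\ell}.
\]
\end{lemma}

\begin{proof}
Assume $\eps<1$ and let $\delta=\eps/10$. Write $Q^0=\int R_c\,d\pi$, and
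replace $R_c$ by $(1-\delta)R_c+\delta W$. By convexity of $H$, the
integral in (\ref{cost}) is now at most $1-\delta$. Choose a probability
measure $R$ with $H(R)<\infty$ and $|R-R_\infty|_\cF<\delta$. Choose
$0<c_0<\dots<c_J<\infty$, not atoms of $\pi$, such that
\[
\pi\big((0,c_0)\cup(c_J,\infty)\big)<\delta,\qquad
\frac{H(R)}{c_J}<\frac\delta2,\qquad
\frac{c_{j+1}}{c_j}<1+\frac\delta2 .
\]
Put $R'_c=W$ for $c<c_0$ and $R'_c=R$ for $c\ge c_J$. On $[c_j,c_{j+1})$
let $R'_c$ be the $\pi$-average of the family over this interval, or $W$ if
the interval is null. Then $|\int R'_c\,d\pi-Q^0|_\cF\le5\delta$, and by
convexity
\[
\int\frac{H(R'_c)}c\,d\pi\le\Big(1+\frac\delta2\Big)(1-\delta)+\frac\delta2
=1-\frac{\delta^2}2 .
\]
The integrand, taken to be zero at $0$ and $\infty$, is bounded and is
continuous $\pi$-almost everywhere. The same is true of $R'_c(F)$.

Under a new measure $\P'$ let the $w_i$ be independent with laws
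$R'_{\ell p_i}$. Since $\sum p_i^2\to0$, Chebyshev's inequality shows that
the event $E$ in the statement has $\P'(E)\to1$. The entropy of $\P'$
relative to $\P$ is
\[
H(\P'|\P)=\ell\sum_ip_i\frac{H(R'_{\ell p_i})}{\ell p_i}
\le\big(1-\delta^2/2+o(1)\big)\ell .
\]
The entropy inequality $\P'(E)\log(1/\P(E))\le H(\P'|\P)+\log2$ completes
the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{LimitSet}.}

Let $Q=\sum\nu\{a\}\delta_{w_a}+Q^0$ with $Q^0\in\cK(\pi)$, where
$\pi_r\to\pi$ along a sequence $r\to0$. Limits below are taken along this
sequence or a subsequence. Write $\ell=\ell(r)$ and
$n=e^\ell=\log\log(1/r)$. We shall prove that for each $\eps>0$
\begin{equation}\label{goal}
\P\{|\cQ_t-Q|_\cF<7\eps\ \text{ for some }t\ge e^{n/2}\}\to1 .
\end{equation}
Using countably many $\cF$ and $\eps$, we conclude that $Q$ is almost
surely a limit point. We then apply this to a countable dense subset of
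(\ref{limset}). Since the set of limit points is closed, the theorem
follows.

The proof of (\ref{goal}) finds a long range of times during which a sample
moves as a fixed collection of nearly independent clusters.

\smallskip
{\it Step 1: the sample.} Choose a finite set $\cA'\subset\cA$ with
$\nu(\cA\setminus\cA')<\eps$. Let $Q'$ be $Q$ without the terms
$a\notin\cA'$. Take a sample as in Section \ref{Sample}, and put
\[
\bar\nu=\tilde\nu+\nu|_{\cA'},\qquad \bar\cQ_t=(\omega_t)_*\bar\nu,
\qquad r'=\exp(-e^{n/2}).
\]
Note that $(n+K)e^{-\ell^2/2}\to0$. By (\ref{H1}), (\ref{H2}) and Fubini's
theorem we can fix nonrandom samples with the following properties.
\begin{itemize}
\item[(i)] (\ref{H2}) holds for $\rho=r$ and for $\rho=r'$.
\item[(ii)] $(h_r)_*\tilde\nu\to\pi$.
\item[(iii)] With probability tending to one, $|\cQ_t-\bar\cQ_t|_\cF<2\eps$
for all $t$ such that $\log t$ is an integer in $[1,n]$.
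\end{itemize}

{\it Step 2: the clusters.} The measure $\bar\nu$ is carried by at most
$2K$ points, which determine $O(\ell^{12})$ distances. Put $g=n\ell^{-13}$.
Only $O(n/\ell)$ integers lie within $g$ of one of the numbers
$\log\log(1/\dist)$. So there is $T$, with $\log T$ an integer in
$[0.6n,0.9n]$, such that each distance is
\[
\text{either less than }\exp(-Te^{g})
\quad\text{or greater than }\exp(-Te^{-g}).
\]
The first alternative is an equivalence relation, by the triangle
inequality. Let $E_1,\dots,E_k$ be its classes, and choose $x^i\in E_i$.
For large $\ell$, distinct points of $\cA'$ lie in distinct classes.

Let $p(z)$ be the $\tilde\nu$-mass of the class of a sample point $z$.
Since $r\le\exp(-Te^g)\le r'$, property (i) gives
\[
\ell p(z)\ge h_r(z)-2/\ell,\qquad
p(z)\le\sup_x\nu_0(B(x,r'))+2\ell^{-2}.
\]
The last bound tends to zero, because $\nu_0$ is nonatomic and $M$ is
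compact. Along a subsequence, the image of $\tilde\nu$ under $(h_r,\ell p)$
converges to a measure on $\{(c,c'):c\le c'\}$. Its first marginal is
$\pi$. Call the second $\pi'$. Averaging $R_c$ conditionally on $c'$, and
using $c\le c'$ and the convexity of $H$, we see that $Q^0\in\cK(\pi')$.

Define a $1$-Lipschitz function on $\Omega^k$ by
\[
\Psi(w)=\Big|\sum_i\bar\nu(E_i)\,\delta_{w_i}-Q'\Big|_\cF .
\]
The classes that meet $\cA'$ have total $\tilde\nu$-mass $o(1)$. So Lemma
\ref{Sanov} applies to the other classes, with the limit $\pi'$. For the
class $E_i$ containing $a\in\cA'$ we require $\|w_i-w_a\|<\eps/2$. These
requirements cost a fixed positive factor. Hence for some $\kappa>0$ and
large $\ell$,
\begin{equation}\label{once}
W^{\otimes k}\{\Psi<2\eps\}\ge e^{-(1-\kappa)\ell}.
\end{equation}

{\it Step 3: many time scales.} Put
\[
\Delta=\lceil8\ell\rceil,\qquad b_j=e^{-j\Delta},\qquad
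N=\Big\lfloor\frac g{20\Delta}\Big\rfloor,\qquad
\Psi^*(w)=\min_{0\le j\le N}\Psi(S_{b_j}w),
\]
where $S_b$ acts on each coordinate. We claim that
\begin{equation}\label{often}
W^{\otimes k}\{\Psi^*>3\eps\}\to0 .
\end{equation}
Extend the Brownian motion $w$ to $[0,2]$ and let
\[
w^{(j)}(s)=b_j^{-1/2}\big(w(2b_{j+1}+b_js)-w(2b_{j+1})\big),
\qquad 0\le s\le1 .
\]
These paths have law $W^{\otimes k}$. They are independent, since $w^{(j)}$
uses only increments in $[2b_{j+1},2b_j]$. As $N=e^{(1-o(1))\ell}$,
(\ref{once}) shows that $\min_{j\le N}\Psi(w^{(j)})<2\eps$ with probability
tending to one. By the modulus of continuity of Brownian motion,
\[
\sum_{j=0}^N\E\|w^{(j)}-S_{b_j}w\|\le Cnk\,e^{-\Delta/4}\le CK/n\to0 .
\]
This proves (\ref{often}).

\smallskip
{\it Step 4: return to the flow.} The function $(\Psi^*-3\eps)^+$ is
bounded by $2$, and its Lipschitz constant is at most
$b_N^{-1/2}\le e^{g/40}$. Apply Proposition \ref{Indep} at time $T$ with
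$\rho=\exp(-Te^{-g})$. Since $T^{-1/4}\le e^{-g}$, the error is at most
$CKe^{g/40}e^{-g/20}$, which tends to zero. By (\ref{often}),
\[
\E\big(\Psi^*(\omega_T(x^1),\dots,\omega_T(x^k))-3\eps\big)^+\to0 .
\]
It remains to replace the representatives $x^i$ by their classes. At all
the times $b_jT$, $j\le N$, this changes the measure by at most
\[
e^{g/40}\sum_i\int_{E_i}\|\omega_T(z)-\omega_T(x^i)\|\,d\bar\nu(z)
\]
in the seminorm $|\cdot|_\cF$. By (\ref{stick}) the expectation of this
quantity is at most $C\exp(g/40+CT-Te^g)$, which tends to zero. So with
probability tending to one, $|\bar\cQ_t-Q'|_\cF<4\eps$ for one of the times
$t=b_jT$. For these times $\log t$ is an integer in $[n/2,n]$. Together
with (iii) and $|Q-Q'|_\cF<\eps$, this gives (\ref{goal}). \qed

\begin{proof}[Proof of Theorem \ref{Main}(b)]
By Theorem \ref{LimitSet} it is enough to find two elements of
(\ref{limset}) with different marginals at time $1$. If $\nu$ has an atom
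$a$, we vary $w_a(1)$. Otherwise $W$ belongs to (\ref{limset}), and the
failure of (\ref{crit}) gives $\pi\in\Pi$ and $\eps>0$ with
$\pi([\eps,\infty])>0$. Let $R$ be the law of Brownian motion with
covariance $\sD$ and a drift $v\ne0$ so small that
$H(R)=\frac12v\cdot\sD^{-1}v\le\eps$. Take $R_c=R$ for $c\ge\eps$ and
$R_c=W$ otherwise. This defines an element of $\cK(\pi)$ with nonzero mean
at time $1$.
\end{proof}

\section{Examples.}\label{Examples}

Identify a short minimizing geodesic in $M$ with an interval. Let $r_1>0$
be small and $0<r_{i+1}\le r_i/4$. Let $\nu$ be the law of $\sum_i\xi_ir_i$,
where the digits $\xi_i$ are independent and uniform on $\{0,1\}$. Put
\[
c=\limsup_{i\to\infty}2^{-i}\ell(r_{i+1}).
\]

\begin{proof}[Proof of Corollary \ref{Balls}]
Two points whose digits first differ in place $i$ are at distance between
$2r_i/3$ and $4r_i/3$. So for $x$ in the support of $\nu$ and
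$2r_{i+1}/3<r\le2r_i/3$ we have $\nu(B(x,r))\le2^{-i}$, with equality when
$r=2r_{i+1}$. Hence $\delta_c\in\Pi$, and every $\pi\in\Pi$ is carried by
$[0,c]$. By convexity of $H$,
\[
\cK(\pi)\subset\cK(\delta_c)=\{R:H(R)\le c\},
\]
and Theorem \ref{LimitSet} identifies the limit set. Every value of $c$
occurs. Geometric $r_i$ give $c=0$. The other values are obtained by taking
$\ell(r_{i+1})=c2^i$, or $\ell(r_{i+1})=3^i$, for large $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Energy}]
If the $\ell$-energy is finite, then
\[
\int\ell(r)\,\nu(B(x,r))\,d\nu(x)
\le\iint_{\dist(x,y)<r}\ell(\dist(x,y))\,d\nu(x)d\nu(y)\to0,
\]
which implies (\ref{crit}).

For the second statement we use the construction above and the inequality
$\ell(r/4)\le\ell(r)+1$. Choose indices $i_1<i_2<\cdots$ inductively. Put
$r_{i+1}=r_i/4$, except that $r_{i_j+1}$ is defined by
$\ell(r_{i_j+1})=j2^{i_j}$. We take $i_j$ so large that
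$r_{i_j+1}\le r_{i_j}/4$ and that $f\le2^{-j}\ell$ on $(0,r_{i_j}]$. Then
$c=\infty$, so almost surely every probability measure on $\Omega$ is a
limit point. The $f$-energy of $\nu$ is at most
\[
\sum_i2^{-i}f(r_i/4)
\le C+\sum_j2^{-j}\sum_{i>i_j}2^{-i}\big(j2^{i_j}+i-i_j\big)
\le C+\sum_j2^{-j}(j+2),
\]
which is finite.
\end{proof}

\end{document}
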